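\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sT}{\mathcal T}

\title{Which Finite-dimensional Marginals Have Ergodic Extensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\gA^\sU$, where $\gA$ is a finite
alphabet, $\sU\subset\Z^D$ is finite and $D\ge2$. How complicated is the
condition that $\mu$ be a marginal of a stationary process, or of an ergodic,
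mixing or periodic one? For every $\sU$ whose differences generate $\Z^D$, we
determine exactly which sets the stationary, ergodic and periodic conditions
cut out of rational affine families of marginals. Every such set occurs among
marginals of full support. It follows that, for a fixed domain and a fixed
large alphabet, extendibility of a rational marginal is $\Pi^0_1$-complete,
periodic extendibility is $\Sigma^0_1$-complete, and ergodic, weakly mixing
and mixing extendibility are $\Sigma^1_1$-complete. The marginals of ergodic
processes do not form a Borel set.
\end{abstract}

\paragraph{Mathematics Subject Classification:}
37A50, 60G10 (primary); 37B51, 03D35, 03E15 (secondary).

\section{Introduction}

\subsection{The Extension Problem}

Fix $D\ge2$, a finite alphabet $\gA$ and a finite {\bf domain}
$\sU\subset\Z^D$. A probability measure $\mu$ on $\gA^\sU$ is {\bf locally
stationary} if subsets of $\sU$ which are translates of each other have the
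same marginal. An {\bf extension} of $\mu$ is a shift-invariant probability
measure on $\gA^{\Z^D}$ with $\sU$-marginal $\mu$. It is {\bf periodic} if it
is carried by the configurations fixed by some subgroup of finite index, and
{\bf quasiperiodic} if it has discrete spectrum. Pivato \cite{P} asked when
an extension exists, and when it can be taken ergodic, periodic,
quasiperiodic, weakly mixing or mixing.

He proved two main results. The first concerns {\bf systems}, that is,
measure-preserving $\Z^D$-actions on standard probability spaces. We say that
$\mu$ {\bf embeds} in a system if some partition of the system induces an
extension of $\mu$. Call $\mu$ {\bf universal} if it embeds in every free
ergodic system. A universal measure has a mixing extension (use a Bernoulli
shift) and an ergodic quasiperiodic one (use an irrational rotation). Pivato
showed that interior points of the convex set of extendible measures are
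universal and have periodic extensions. This leaves the boundary undescribed.

The second result is an undecidability theorem. Its proof applies Berger's
theorem \cite{Be} to the support of a marginal. It therefore needs the
alphabet or the domain to vary, and says nothing about marginals of full
support.

Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU} later showed that every
effective convex set is a rational linear {\em image of a face} of the set of
extendible measures on a large cube. The face is defined by forbidding
patterns, and the marginals lying over a given point are not identified.
Goldstein, Kuna, Lebowitz and Speer \cite[\S7]{GKLS} state undecidability for
the question whether some extendible measure has a given support, and remark
that this suggests the same for a given marginal. Wang and Navascu\'es
\cite{WN} proved that exact energy minimization, the dual problem, is
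undecidable, and that the set of nearest-neighbour marginals need not be
semialgebraic.

\subsection{Main results}

Call $\sU$ {\bf generating} if $\sU-\sU$ generates $\Z^D$. Examples are
$\{0,e_1,\dots,e_D\}$ and every box with all sides at least $2$. A
{\bf section} is an injective affine map $t\mapsto\mu_t$, with rational
coefficients, from a cube $[0,1]^k$ to the locally stationary measures on
$\gA^\sU$. It is {\bf positive} if every $\mu_t$ has full support. An
{\bf effective convex set} is the intersection of $[0,1]^k$ with a
recursively enumerable ({\bf r.e.}) family of closed rational half-spaces.
The $\Sigma^1_1$ sets are the effectively analytic ones; see
\S\ref{prelim}.

\begin{theorem}\label{main}
Let $\sU$ be generating, let $K\subset[0,1]^k$ be an effective convex set, and
let $S\subset K$ be $\Sigma^1_1$. For every sufficiently large alphabet there
is a positive section such that:
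\begin{enumerate}
\item if $t\notin K$, then $\mu_t$ has no extension;
\item if $t\in K\setminus S$, then $\mu_t$ has an extension but no ergodic one;
\item if $t\in S$, then $\mu_t$ is universal.
\end{enumerate}
Conversely, in any section the extendible parameters form an effective convex
set, and those with an ergodic extension form a $\Sigma^1_1$ subset of it.
\end{theorem}

\begin{theorem}\label{periodic}
Let $\sU$ be generating and let $P\subset[0,1]^k$ be an r.e.\ set of rational
points. For every sufficiently large alphabet there is a positive section in
which $\mu_t$ has a periodic extension exactly when $t$ is in the convex hull
of $P$. Conversely, in any section the parameters with a periodic extension
form such a convex hull.
\end{theorem}

\begin{corollary}\label{complexity}
Fix a generating domain $\sU$ and a sufficiently large alphabet $\gA$. Given a
rational locally stationary measure on $\gA^\sU$, the problem of deciding
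whether it has
\begin{enumerate}
\item an extension is $\Pi^0_1$-complete;
\item a periodic extension is $\Sigma^0_1$-complete;
\item an ergodic extension is $\Sigma^1_1$-complete, and likewise for weakly
mixing, mixing, and ergodic quasiperiodic extensions.
\end{enumerate}
This remains true for inputs of full support. For each property in Part 3,
the measures having such an extension form an analytic subset of
$\mathbb R^{\gA^\sU}$ which is not Borel.
\end{corollary}

Thus no Borel criterion can extend Pivato's embedding theorem to a
description of the ergodically extendible boundary points.

\subsection{Organization of this paper}

In \S\ref{cables} we show that a marginal of full support can force two
distant bits to agree. In \S\ref{hiding} we use this to hide any subshift of
finite type behind an explicit marginal, which reveals only the mean of one
chosen function. The encoding adapts the private evaluation scheme of Feige,
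Kilian and Naor \cite{FKN}, checked through consistency of the parties' views
as in \cite{IKOS}. Broadbent and Grilo \cite{BG} used locally simulatable
encodings for a similar purpose, to prove hardness of a finite quantum
marginal problem.

In \S\ref{networks} we define the subshift to be hidden, and in \S\ref{embed}
we realize it on an arbitrary free ergodic system. Turing machines in tilings
go back to \cite{Be,Ro}, their use to control frequencies to \cite{HM,CGHU},
and the coding of ill-founded trees by tilings to \cite{Ha}. Nested
rectangles recognized by local rules also appear in \cite{BBLW}.

Theorems \ref{main} and \ref{periodic} are proved in \S\ref{proofs}. In
\S\ref{decide} we prove Corollary \ref{complexity}, and treat arbitrary
domains and two-letter alphabets.

\subsection{Preliminaries and Notation}\label{prelim}

Distances and unlabelled norms are sup norms. A {\bf box} is a product of
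nonempty, possibly infinite, intervals of $\Z$.

We use the following standard form of the definition of $\Sigma^1_1$ sets
(see \cite{Mo}). A set $S\subset[0,1]^k$ is $\Sigma^1_1$ if there are a
recursive tree $\sT$ of finite sequences of natural numbers and a recursive
map $\sigma\mapsto t_\sigma\in\mathbb Q^k$ such that
$\|t_\sigma-t_\tau\|\le2^{-|\sigma|}$ whenever $\tau\in\sT$ extends $\sigma$,
and
\[
S=\Big\{\lim_{j\to\infty}t_{y|j}\ ;\ y\text{ is an infinite branch of }\sT\Big\}.
\]

The {\bf Rokhlin lemma} \cite{KW} provides, on any free system and for any
$L$ and $\epsilon>0$, a stationary random family of disjoint cubes of side $L$
which covers the origin with probability greater than $1-\epsilon$.

The {\bf mass transport principle} is the identity
$\E\sum_xF(0,x)=\E\sum_xF(x,0)$, valid for a random $F\ge0$ whose law is
invariant under diagonal translations. It has two consequences for a
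stationary random family of disjoint sets. Moving a bounded stationary mass
within the finite sets preserves its mean per site. Also, almost surely, no
infinite set of the family has an equivariantly distinguished finite nonempty
subset.

\begin{lemma}\label{coins}
Let $\xi$ be a finite-valued process on a free system $(\Omega,T)$, and let
$\sV\subset\Z^D$ and $\Sigma$ be finite sets. There is a $\Sigma$-valued
process $\eta$ on the same system such that $\eta_\sV$ is uniform on
$\Sigma^\sV$ and independent of $\xi_\sV$.
\end{lemma}

\begin{proof}
A Borel graph of bounded degree has a finite Borel colouring \cite{KST}. So we
can partition $\Omega$ into colours $C_1,\dots,C_n$ such that the points
$T^x\omega$, $x\in\sV$, have distinct colours. Define $\eta$ on
$C_1,C_2,\dots$ in turn. At step $i$, partition $C_i$ according to the values
of $\xi$, the colours, and the values of $\eta$ already defined, at the points
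$T^x\omega$ with $x\in\sV-\sV$. Cut each piece into $|\Sigma|$ parts of equal
measure, which is possible since a free system has no atoms.

Now condition on $\xi_\sV$ and on the colours in $\sV$, and reveal $\eta_\sV$
in order of colour. Each value is uniform given the earlier ones.
\end{proof}

\section{Cables: Forcing Equality at a Distance}\label{cables}

In this section and the next, $\sU$ is generating, $\Delta:=\sU-\sU$, and a
{\bf window} is a translate of $\sU$.

\begin{lemma}\label{plane}
There are linearly independent $u,v\in\Delta$, with $u$ a vertex of the convex
hull of $\Delta$, such that $L:=\Z u+\Z v$ satisfies one of the following.
\begin{itemize}
\item {\em Square case:} $L\cap\Delta=\{0,\pm u,\pm v\}$.
\item {\em Triangular case:} $L\cap\Delta=\{0,\pm u,\pm v,\pm(u-v)\}$, and
every window meets every coset of $L$ in a subset of a translate of
$\{0,u,v\}$.
\end{itemize}
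\end{lemma}

\begin{proof}
Choose $u,v\in\Delta$ spanning a parallelogram of maximal area. Area is convex
in each argument, so both may be taken to be vertices. By maximality,
$iu+jv\in\Delta$ implies $|i|,|j|\le1$, and $u+v$, $u-v$ are not both in
$\Delta$. Replacing $v$ by $-v$ if necessary, assume $u+v\notin\Delta$. This
gives the two possibilities for $L\cap\Delta$.

A vertex has only one representation as a difference of points of $\sU$: if it
equals $p-q=p'-q'$, it is the midpoint of $p-q'$ and $p'-q$, so $q=q'$. If
$\sU$ contained both $a+\{0,u,v\}$ and $b-\{0,u,v\}$, we would thus have
$b-u=a=b-v$, which is false. Changing both signs if necessary, $\sU$ contains
no translate of $-\{0,u,v\}$. The last assertion follows, since a window meets
a coset of $L$ in a clique of the triangular lattice.
\end{proof}

Fix a linear functional $\ell$ which is nonzero on $\Delta\setminus\{0\}$ and
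attains its maximum over $\Delta$ only at $u$. Translate $\sU$ so that its
$\ell$-maximal point is $0$. Then $\ell(-p)>0$ for $p\in\sU\setminus\{0\}$.

\subsection{Six paths}

Write $(i,j)$ for $iu+jv$. Choose $M\ge2$ so large that no window meets two of
the sets $\Z u+jMv-\sU$, $j\in\Z$. We draw six rays from $0$. Each visits the
points in the table, moves in direction $\pm v$ until it reaches the stated
row, and then moves in direction $u$ forever.
\[
\begin{array}{c|l|l|r}
\text{ray}&\text{square case}&\text{triangular case}&\text{row}\\\hline
1&(0,1),\ (-1,1)&(-1,0),\ (-2,1)&3M\\
2&(0,1)&(-1,1)&2M\\
3&(1,0)&(0,1)&M\\
4&(1,0)&(1,0)&0\\
5&(0,-1),\ (1,-1)&(1,-1)&-M\\
6&(0,-1)&(0,-1)&-2M
\end{array}
\]
In the triangular case, rays 5 and 6 skip their last corner by taking one step
$u-v$. Rays $2j-1$ and $2j$ form the $j$th {\bf pair}.

Let $p\in\sU$ and let $N$ be large. Reflect the figure by
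$(i,j)\mapsto(-i,j)$ in the square case, and by $(i,j)\mapsto(-i-j,j)$ in the
triangular case. The latter map preserves the family of translates of
$\{0,u,v\}$. Translate the reflected figure by $Nu-p$. Follow each original
ray to column $\lfloor N/2\rfloor$, take the step $-p$ (omitted if $p=0$), and
follow the corresponding reflected ray backwards. We get six paths between the
{\bf terminals} $0$ and $Nu-p$. Every edge lies in a window.

Count interior vertices once for each path on which they lie. There is an $r$,
depending only on $\sU$, such that the following hold for all large $N$.
\begin{enumerate}
\item[(C1)] A window at distance more than $r$ from both terminals meets at
most one path.
\item[(C2)] A window containing no terminal contains at most three interior
vertices, and at most two on any one path.
\item[(C3)] A window containing a terminal contains interior vertices of one
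pair only, and at most one on each path.
\end{enumerate}
Indeed, take $r$ so that all bends of the rays are within $r$ of a terminal.
Then (C1) follows from the choice of $M$. Away from the terminals, each step
raises $\ell$ by $\ell(u)$, except for at most one step which raises it by
$\ell(-p)>0$. Any three vertices of a path there have $\ell$-spread greater
than $\ell(u)$, so no window contains them.

A window within $r$ of a terminal meets only that half of the figure, which
lies in one coset of $L$. In the square case it sees one site or two adjacent
ones. The only sites shared by paths are the first vertices of the three
pairs, and no two of these are adjacent. In the triangular case the paths have
disjoint interiors, none contains a translate of $\{0,u,v\}$, and each of the
three such translates through the terminal contains the first vertices of one
pair. This proves (C2) and (C3).

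\subsection{The variables of a cable}

A {\bf cable} consists of these paths, or a translate of them, with the
following variables: a bit at each interior vertex of each path, a triple
$\epsilon\in\mathbb F_2^3$ of even sum at the first terminal, and a triple
$\epsilon'$ of odd sum at the second. Given {\bf input bits} $a,a'$ at the
terminals, path $2j-1$ has end bits $\epsilon_j,\epsilon'_j$, and path $2j$
has end bits $\epsilon_j+a,\ \epsilon'_j+a'$. An edge is {\bf broken} if its
two bits differ.

For $a'=a$, define a law $\pi_a$ on the variables. Choose $\epsilon$ and
$J\in\{1,2,3\}$ uniformly and independently, and obtain $\epsilon'$ by
flipping $\epsilon_J$. On each path of pair $J$, break one uniformly chosen
edge, independently. Break no other edges.

\begin{proposition}\label{cable}\leavevmode
\begin{enumerate}
\item Under $\pi_a$, each edge of a path of length $n$ is broken with
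probability $1/(3n)$. In any joint law of the inputs and the variables with
these probabilities, $a=a'$ almost surely.
\item In a window at distance more than $r$ from both terminals, the variables
have the same law under $\pi_0$ and $\pi_1$.
\item Under each $\pi_a$, the variables in any window take all joint values
with positive probability.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Part 1.} The first assertion is clear. It implies that the expected number
of broken edges is $2$. If $a=a'$, at least two paths have unequal end bits,
because $\epsilon\ne\epsilon'$. If $a\ne a'$, one path of each pair does, so at
least three edges are broken. Hence $a\ne a'$ has probability zero.

{\bf Part 2.} Use (C1). The first end bit of any one path is uniform and
independent of $J$, whatever $a$ is.

{\bf Part 3.} Suppose the window contains a terminal. Take $J$ to be the pair in
(C3). The terminal's triple is still arbitrary, and we obtain either value at
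each interior vertex by breaking its path before or after it.

Otherwise use (C2), and take for $J$ a pair with the most vertices in the
window. Any other pair $j$ has at most one, whose bit we set by choosing
$\epsilon_j$. If a path of pair $J$ has one vertex in the window, we set its bit
by placing the break. If it has two, we set the first by choosing
$\epsilon_J$, and put the break between them or after both. At most two
coordinates of $\epsilon$ have been prescribed, so its sum can be made even.
\end{proof}

\section{Hiding a Subshift of Finite Type}\label{hiding}

Let $X$ be a subshift of finite type and let $f:X\to\{-1,0,1\}^d$ be
continuous. For a given configuration, write $f(x)$ for the value of $f$ at
site $x$. A stationary process in $X$ has {\bf mean} $\E f(0)$. It is
{\bf $R$-sparse} if almost surely $\|x-x'\|>R$ whenever $(x,j)\ne(x',j')$ and
$f_j(x)$, $f_{j'}(x')$ are both nonzero.

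\begin{theorem}\label{hide}
There are $R,\rho_0>0$, depending only on $\sU$, with the following property.
For every $X,f$ as above and every sufficiently large $\gA$, there is an
injective rational affine map $\rho\mapsto\theta_\rho$ from
$\{\rho\in\mathbb R^d\,;\,\|\rho\|_1\le\rho_0\}$ to the locally stationary
measures of full support on $\gA^\sU$, such that:
\begin{enumerate}
\item A fixed block code sends every extension of $\theta_\rho$ to a process in
$X$ of mean $\rho$.
\item If $\xi$ is an $R$-sparse process in $X$ of mean $\rho$, then
$\theta_\rho$ is extendible. It embeds in every free system having $\xi$ as a
factor, and it has a periodic extension if $\xi$ is periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X\subset\gB^{\Z^D}$ is defined by a set of admissible
$\sU$-words and that $f$ depends on one symbol. To see this, recode by patterns
on a large finite set which contains $0$ and is connected by steps in $\Delta$.
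Agreement of overlapping patterns within each window propagates along these
steps, so the patterns come from a single configuration.

Identify $\gB$ with a cyclic group, and put $G:=\gB^\sU$ and $H:=(\Z/4)^d$.
Define $F:G\to H$ by $F(w):=f(w_0)$ if $w$ is admissible, and
$F(w):=(2,0,\dots,0)$ otherwise.

\medskip\noindent{\bf The alphabet.}
For each $x\in\Z^D$ we store five {\bf records}, the $i$th at the site
$x+iNu$:
\[
\begin{array}{c|c|c|c|c}
i=0&i=1&i=2&i=3&i=4\\\hline
\alpha'(x)&\beta'(x)&\alpha(x),\ \phi_x&\beta(x),\ \phi'_x,\ c'(x)&
\beta''(x),\ \psi_x,\ c(x)
\end{array}
\]
Here $\alpha,\alpha',\beta,\beta',\beta''$ take values in $G$, the tables
$\phi_x,\phi'_x,\psi_x$ are functions $G\to H$, and $c,c'$ take values in
$\{0,1\}^d$. We wish to enforce, for all $x$ and all $p\in\sU$,
\begin{gather}
\alpha'(x+p)_p=\alpha(x)_p,\qquad \beta'(x+p)_p=\beta(x)_p,\label{e1}\\
\alpha'(x)_p-\alpha'(x)_0=\beta'(x)_0-\beta'(x)_p,\label{e2}\\
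\phi_x=\phi'_x,\qquad\beta(x)=\beta''(x),\qquad
F(\alpha(x)+\,\cdot\,)+\phi_x=\psi_x,\label{e3}\\
\phi'_x(\beta(x))-c'(x)=\psi_x(\beta''(x))-c(x).\label{e4}
\end{gather}
Each side of each equation is a function of one record. The two sites involved
differ by $Nu$ or by $2Nu-p$ for some $p\in\sU$. Write both sides in binary, and
join each pair of corresponding bits by its own cable, with these bits as
inputs. The arrangement is translation invariant and puts finitely many
variables at each site. Let $\gA$ be the set of all their joint values.

A larger alphabet is handled by mapping it onto this one and choosing
preimages uniformly and independently at each site.

Let $\sW$ be the $r$-neighbourhood of $\sU$. Fix $N$ so large that
(C1)--(C3) hold, no cable has both terminals in $\sW$, and the five sets
$\sW-\sU-iNu$ are disjoint. Let $R$ be the diameter of their union, and let
$\rho_0:=1/(4|\sW|)$.

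\medskip\noindent{\bf The measure $\theta_\rho$.}
Write $c_y,c'_y$ for the vectors $c,c'$ stored at the site $y$. Choose the
records stored in $\sW$ with density
\begin{equation}\label{density}
1+2\sum_{y\in\sW}\langle\rho,\ c_y-c'_y\rangle
\end{equation}
relative to the uniform measure. Then fill in the cables independently. A
cable with a terminal in $\sW$ has law $\pi_a$, where $a$ is its input bit at
that terminal; the others have law $\pi_0$. Let $\theta_\rho$ be the law of the
variables in $\sU$.

This law is rational and affine in $\rho$, and it determines
$\rho=\E[c_0-c'_0]$. It has full support, by positivity of (\ref{density}) and
Part 3 of Proposition \ref{cable}. By Part 2, its marginal on any
$\sV\subset\sU$ is given by the same recipe with $\sV$ in place of $\sU$. The
recipe commutes with translations, so $\theta_\rho$ is locally stationary.

\medskip\noindent{\bf Proof of Part 1.}
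Every cable edge lies in a window. So in an extension of $\theta_\rho$ it is
broken with the probability given in Proposition \ref{cable}, and
(\ref{e1})--(\ref{e4}) hold almost surely. Put
$\xi(x):=\alpha'(x)_0+\beta'(x)_0$. By (\ref{e1}) and (\ref{e2}),
$\alpha(x)+\beta(x)$ is the word $\xi_{x+\sU}$. By (\ref{e3}) and (\ref{e4}),
\[
F(\xi_{x+\sU})=c(x)-c'(x)\quad\text{in }H.
\]
No coordinate on the right equals $2$. Hence $\xi\in X$, and
$f(x)=c(x)-c'(x)$ as integer vectors. The mean is therefore $\rho$.

\medskip\noindent{\bf Proof of Part 2.}
Given $\xi$, choose all $\alpha(x)$ and $\phi_x$ uniformly and independently,
and put $\beta(x):=\xi_{x+\sU}-\alpha(x)$. Choose $c(x),c'(x)$ with difference
$f(x)$, using a new fair bit as their common value in each coordinate where
$f(x)$ vanishes. Equations (\ref{e1}) and (\ref{e3}) define the other entries,
and (\ref{e2}) and (\ref{e4}) then hold. Give the cables independent laws
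$\pi_a$, where $a$ is the common input bit.

We check that the records in $\sW$ have density (\ref{density}). Condition on
$\xi$. The records of type $i$ in $\sW$ use only choices made for
$x\in\sW-\sU-iNu$, so the five types are independent. Within one type, all
entries in $G$ and all tables are independent and uniform. For types 0 and 1
this is because they rearrange the coordinates of $\alpha$ and of $\beta$
respectively. For type 4 it is because $\psi_x$ is uniform given $\alpha(x)$.
Types 2 and 3 are immediate. The conditional density is thus
\[
\prod_{y\in\sW}\prod_{j=1}^d
\big(1+f_j(y-4Nu)(2c_{y,j}-1)\big)\big(1-f_j(y-3Nu)(2c'_{y,j}-1)\big).
\]
By sparseness at most one factor differs from $1$. Averaging over $\xi$ gives
(\ref{density}). By Part 2 of Proposition \ref{cable}, the process constructed
has marginal $\theta_\rho$.

This process is a block code of $(\xi,\eta)$, where $\eta$ is an independent
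uniform i.i.d.\ process on a finite set. Its $\sU$-marginal depends only on the
law of $(\xi,\eta)$ on some finite set. So we may use instead the process
$\eta$ of Lemma \ref{coins}. If $\xi$ is periodic, we may use an independent,
uniformly random configuration of large period.
\end{proof}

\section{Networks of Processors}\label{networks}

Fix $K$ and $S$ as in Theorem \ref{main}, and a tree $\sT$ for $S$. We define a
subshift of finite type $X$ whose configurations contain boxes linked into
trees. The boxes add up weights and check that their averages approach $K$.
Some boxes, called gates, advance along $\sT$ and lower a height function. If
the advance stops, the height has a minimum, and the boxes at that height all
carry a charge of one sign. Such a charge can be cancelled by mixing two
processes, but not within an ergodic one.

\subsection{The local rules}

Call $E\subset\Z^D$ {\bf boxy} if it meets each unit cell $x+\{0,1\}^D$ in a
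box or not at all. A union of boxes at mutual distance at least $2$ is boxy.

\begin{lemma}
The nearest-neighbour components of a boxy set are boxes.
\end{lemma}

\begin{proof}
Two consecutive perpendicular steps of a path in $E$ can be interchanged
without leaving $E$. A shortest path therefore has no two opposite steps, since
a closest such pair could be brought together and cancelled. Its steps can then
be taken in any order. So a component contains the box spanned by any two of
its points, and is itself a box.
\end{proof}

Local rules can detect the faces of a box, and can force a label on it to be
constant or to depend on one coordinate only. A label depending only on $x_j$
and required to read $-\cdots-0+\cdots+$ marks at most one value of $x_j$, and
exactly one if the box is finite. In this way we can mark a site, or a row
parallel to $e_1$. The rules of $X$ are as follows.

\begin{enumerate}
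\item[(N1)] {\bf Processors.} There are $3(4^D+1)$ layers, each containing a
boxy set. Its components are {\bf processors}. For each $j\ge2$, a processor
carries a bit which is constant along $e_1+e_j$, equals $0$ on the lower
$j$-face and equals $1$ on the upper one. For a finite processor this is
possible exactly when its first side is shorter than all its other sides.

\item[(N2)] {\bf Weights.} A processor has at most one marked site, its
{\bf anchor}, and exactly one if it is finite. Distinct processors have
distinct anchors. A processor has a constant {\bf weight}
\[
(m,b,q_0,q_1)\in\{0,1\}\times\{0,1\}^k\times\{-1,0,1\}^2,
\]
with $b=0$ if $m=0$. It is a {\bf seed} if it has an anchor and $m=1$. We call
$q_0,q_1$ its {\bf charges}.

\item[(N3)] {\bf Ports.} A processor has one output and $2D+1$ inputs, each
declared used or unused. Each used one has a marked row, and a track depending
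only on $x_1$. In a finite processor the track reads $-\cdots-w+\cdots+$, with
$w$ a nonempty binary word. The {\bf port} is the segment of the marked row
where the track is binary. A constant label names a partner layer and a
partner port, pairing outputs with inputs. Every site of a port must belong to
a port with the partner's name, which has the same bit there and names the
first as its partner. Linked ports thus coincide and carry the same word.

\item[(N4)] {\bf Height.} Every site carries a residue modulo $8$. On each unit
cell these come from integers which differ by at most $3$ and whose superlevel
sets are boxes or empty. The residues then lift to a function $h:\Z^D\to\Z$,
unique up to adding a multiple of $8$. The components of the sets
$\{h\ge c\}$ are boxes, called {\bf frames}.

A processor may be declared a {\bf gate}. On other processors $h$ is constant.
On a finite gate with anchor $z$, the anchor is on no lower face, and $h$ is
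constant on the {\bf upper part} $\{x\,;\,x_j\ge z_j\text{ for all }j\}$ and
on the remaining {\bf lower part}. The value of $\lfloor h/2\rfloor$ is larger
by one on the upper part. The input ports lie in the upper part and the output
port in the lower part.

\item[(N5)] {\bf Computation.} A processor carries the space-time diagram of a
fixed Turing machine, with tape along $e_1$ and time along $e_2$, constant in
the other directions \cite{Ro}. The initial tape shows the tracks, the constant
labels and the residue at the anchor. In a finite processor the machine must
accept without leaving the box. On a tape of length $s$, it first moves the
port words to the left end, in $O(s^2)$ steps, and then runs the tests below.
\end{enumerate}

The output must be used. Every port word must be the binary code of a
{\bf message}, which consists of a positive integer {\bf age}, an integer vector
$(\bar m,\bar b,\bar q_0,\bar q_1)$ called the {\bf total}, and a finite
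sequence $\sigma$ of natural numbers. Below, barred letters and $\sigma$ refer
to the output.

\begin{enumerate}
\item[(T1)] The output age is one plus the sum of the input ages. The output
total is the processor's weight plus the sum of the input totals.
\item[(T2)] For each half-space $\langle\lambda,t\rangle\le\gamma$ listed
within $\log_2(\bar m+1)$ steps of the enumeration for $K$, we have
$\langle\lambda,\bar b\rangle\le\gamma\bar m+\|\lambda\|_1$.
\item[(T3)] The sequence $\sigma$ extends the sequence of each input. For a
gate the extension is strict, $\sigma\in\sT$, and
$\|\bar b-\bar m\,t_\sigma\|\le2^{-|\sigma|}\bar m+1$.
\item[(T4)] Let $h$ be the height at the anchor and let
$i:=\lfloor h/2\rfloor\bmod2$. Then $q_i=(-1)^h$. For a gate, also
$\bar q_{1-i}=0$.
\end{enumerate}

Finally, let $R$ be as in Theorem \ref{hide}. For $1\le j\le k+3$, let $f_j(x)$
be the $j$th weight coordinate of the processor anchored at $x+j(R+1)e_1$, or
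$0$ if there is none. The mean of $f$ is the mean weight per site.

\subsection{Consequences of the rules}

\begin{theorem}\label{sound}
Suppose a stationary process in $X$ has mean $\delta(1,t,0,0)$, where
$\delta>0$. Then $t\in K$. If the process is ergodic, then $t\in S$.
\end{theorem}

\begin{proof}
All statements hold almost surely. By mass transport, a processor with an
anchor or a finite nonempty port is finite. So finite processors are linked
only to finite ones, and we ignore the others.

Following outputs from a processor gives its {\bf path}. We say that $P'$ is
{\bf below} $P$ if $P$ is on the path of $P'$, allowing $P'=P$. By (T1), ages
increase strictly along a path. So paths are infinite, finitely many processors
lie below any $P$, and the total of $P$ is the sum of their weights. The output
words along a path are distinct, so their lengths tend to infinity. By (N1), so
do all sides of the processors on the path. The height of the ports never
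increases along a path, and drops exactly at gates.

Along the path of a seed, $\bar m\to\infty$. Otherwise its tree would have
infinitely many anchors and a finite nonempty set of seeds, contrary to mass
transport.

Let $\E'$ denote expectation given that a seed is anchored at the origin. The
vector $b$ of this seed satisfies $\E'b=t$.

\begin{claim}\label{average}
Let $\mathcal F$ be an equivariant family of processors meeting the path of
each seed infinitely often. Let $P_n$ be the last member of $\mathcal F$ of age
at most $n$ on the path of the seed at the origin. Then
\[
t=\lim_{n\to\infty}\E'\big[\bar b(P_n)/\bar m(P_n)\ ;\ P_n\text{ exists}\big].
\]
\end{claim}
\begin{proof}
All seeds below $P_n$ select the same $P_n$. Averaging $b$ over these seeds
preserves its mean, so the expectation equals $\E'[b\,;P_n\text{ exists}]$. This
tends to $t$.
\end{proof}

Take for $\mathcal F$ all finite processors. For each half-space defining $K$,
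(T2) gives $\limsup\langle\lambda,\bar b/\bar m\rangle\le\gamma$ along the path.
The ratios lie in $[0,1]^k$, so Claim \ref{average} and Fatou's lemma give
$\langle\lambda,t\rangle\le\gamma$. Hence $t\in K$.

\begin{claim}\label{bottom}
If a path has finitely many gates, its final height is the minimum of $h$ on
$\Z^D$.
\end{claim}
\begin{proof}
Let $h_*$ be the final height. The tail of the path lies in one component
$\Phi$ of $\{h\ge h_*\}$, and all sides of the box $\Phi$ are infinite. Suppose
$\Phi\ne\Z^D$. Let $w_j$ be $1$, $-1$ or $0$ according as the $j$th side is
bounded below, bounded above, or equal to $\Z$. Then $w\ne0$.

There are only countably many boxes, so Poincar\'e recurrence for the shift by
$w$ shows that $\Phi+nw$ is also a frame for some $n\ge1$. It is a proper subset
of $\Phi$, so $h>h_*$ on it. But every box in $\Phi$ with all sides greater than
$n$ meets $\Phi+nw$. The tail contains such boxes of height $h_*$, a
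contradiction.
\end{proof}

\begin{claim}\label{merge}
If $h$ is unbounded below, every path has infinitely many gates and any two
paths merge.
\end{claim}
\begin{proof}
The first assertion follows from Claim \ref{bottom}. Let $G_1,G_2,\dots$ be the
gates of a path, and let $c_l\to-\infty$ be their output heights. Let $\Phi_l$ be
the component of $\{h>c_l\}$ containing the upper part of $G_l$. It contains all
earlier processors of the path, so the frames $\Phi_l$ increase to $\Z^D$. The
anchor $z$ of $G_l$ is in $\Phi_l$ and no $z-e_j$ is. Thus $z$ is the least
corner of $\Phi_l$.

A second path starts inside $\Phi_l$ for large $l$, and must leave it because
its height tends to $-\infty$. Its first processor not contained in $\Phi_l$
meets $\Phi_l$. This processor is therefore a gate with upper part inside
$\Phi_l$ and lower part outside. Its anchor is again the least corner of
$\Phi_l$, so it equals $G_l$.
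\end{proof}

Now let the process be ergodic. Then $h$ is bounded below with probability $0$
or $1$. Suppose it is bounded below, with minimum $h_*$. The residue of $h_*$
modulo $8$ is shift invariant, hence constant. Put
$i:=\lfloor h_*/2\rfloor\bmod2$. By Claim \ref{bottom}, each path ends in
processors of constant height $h_*$. These have positive density, and each has
$q_i=(-1)^{h_*}$. Every other processor is below exactly one gate with output
height $h_*$, and this gate has $\bar q_i=0$ by (N4) and (T4). By mass transport
the mean of $q_i$ is nonzero, contrary to hypothesis.

So Claim \ref{merge} applies. By (T3), the sequences $\sigma$ at the gates of a
seed's path increase to a branch of $\sT$, and $\bar b/\bar m$ converges along
these gates to the corresponding point $t'\in S$. Since all paths merge, $t'$ is
a shift-invariant function, hence constant. Claim \ref{average}, applied to the
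family of gates, gives $t=t'$.
\end{proof}

\section{Embedding Networks in an Ergodic System}\label{embed}

\begin{theorem}\label{complete}
There are arbitrarily small rational $\delta>0$ with the following properties.
For every $t\in K$ there is an $R$-sparse process in $X$ of mean
$\delta(1,t,0,0)$. If $t\in S$, every free ergodic system has such a process as
a factor.
\end{theorem}

\begin{proof}
Work on a free ergodic system. Put $L_n:=2^{n^2}$ and $g_n:=8^{n+5}$. The integer
$n_0$ will be large, independently of $t$ and of the system, and
$\delta:=L_{n_0}^{-D}/4$. Choices inside a finite cube are made by a fixed rule
relative to its least corner, so they are measurable and equivariant.

\medskip\noindent{\bf Step 1: Nested cubes.}
For each $n\ge n_0$, take disjoint Rokhlin cubes of side $L_n$ covering a
proportion at least $1-2^{-n}$. Remove a margin of width $g_n$ from each, and
call the results {\bf $n$-cubes}. An $n$-cube is a {\bf child} of an
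$(n+1)$-cube which contains it together with its margin. Keep only the cubes
with an infinite chain of ancestors.

With probability at least
\begin{equation}\label{cover}
1-\sum_{n\ge n_0}\Big(2^{-n}+\frac{2D(g_n+L_{n-1})}{L_n}\Big)\ \ge\ \frac12,
\end{equation}
the origin lies, for every $n\ge n_0$, in an $n$-cube and at distance more than
$L_{n-1}$ from its complement. All these cubes are then kept. So the kept
$n_0$-cubes have density at least $2\delta$. By ergodicity they exist almost
surely, and the ancestors of any one of them exhaust $\Z^D$.

\medskip\noindent{\bf Step 2: Processors and links.}
Let $Q$ be an $n$-cube with least corner $o$. Tile $\Z^D$ by {\bf cells} of
size $2^n\times8^n\times\dots\times8^n$, with a corner at $o$. For a cell $C$,
let $C^+$ be the union of $C$ and its $3^D-1$ neighbours. Call $C$ {\bf free} if
$C^+$ lies in $Q$ and meets no child of $Q$. The processors of $Q$, said to have
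{\bf level} $n$, are the following.
\begin{itemize}
\item For each free cell $C$, the box $C^+$, anchored at the least corner
of $C$.
\item The {\bf exit}
$E(Q):=o+[-5\cdot2^{n+1},5\cdot2^{n+1})\times[-5\cdot8^{n+1},5\cdot8^{n+1})^{D-1}$,
anchored at $o$.
\end{itemize}

The children are at distance more than $g_{n-1}=8^{n+4}$ from one another and
from the complement of $Q$. So the free cells form a box of cells with well
separated interior boxes removed. Since $D\ge2$, this set is connected through
faces. It contains the cell $C_0$ for which $C_0^+$ has least corner $o$. Choose a
spanning tree rooted at $C_0$. Each $C^+$ sends its output to the next processor
towards the root, and $C_0^+$ sends its output to $E(Q)$. The port is placed in
the sender's cell, which lies in both processors.

In the tiling for the parent of $Q$, let $C'$ be the cell two steps below the one
containing $o$, in every coordinate. Then $C'^+$ lies in the margin of $Q$, so
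$C'$ is free. Also $C'\subset E(Q)$. Let $E(Q)$ send its output to $C'^+$ through
a port in $C'$. Distinct children use distinct cells $C'$, so no processor has
more than $2D+1$ inputs. The processors below $E(Q)$ are those of $Q$ and its
descendants. There are at most $L_n^D$ of them.

A processor of level $n$ lies in an $(n+1)$-cube and meets no $(n-1)$-cube. So
processors whose levels differ by at least $3$ are at distance at least $2$.
Assign layers by the level modulo $3$, together with either the position of the
cell modulo $4$ or the symbol ``exit''. Then each layer is boxy.

The box $C^+$ contains no anchors except those of its own cube, and corners of
distinct cubes are separated by margins. Hence anchors are at least $2^{n_0}$
apart. If $2^{n_0}>(k+4)(R+1)$, any choice of weights is $R$-sparse.

\medskip\noindent{\bf Step 3: Seeds.}
Since the system has no atoms, we can choose a family of $n_0$-cubes of density
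exactly $\delta$. Their exits are the seeds.

\begin{claim}
The vectors $b$ can be chosen so that $\|\bar b-\bar m\,t\|<1$ at every
processor.
\end{claim}
\begin{proof}
Treat each coordinate separately, so that $t\in[0,1]$. Call an assignment on a
finite tree {\bf fair} if each $b$ is a rounding (up or down) of $mt$ and each
$\bar b$ is a rounding of $\bar mt$.

A fair assignment can be switched to the other rounding at the root by changing
one seed. Indeed, if $\bar b<\bar mt$, then the root's own bit or one of its input
totals is below its target, and we raise that one, inductively. Lowering is
symmetric.

Suppose we have fair assignments below the exits of the children of $Q$. Any
rounding of a sum is a sum of roundings of its terms. So we can choose consistent
roundings from $E(Q)$ down to the exits of the children, and then match them by
changing at most one seed in each child. The seeds changed in passing from level
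$n$ to level $n+1$ have density at most $L_n^{-D}$. By Borel--Cantelli the
assignments converge, and the limit is fair below every processor.
\end{proof}

The $n$-cubes have density at most $L_n^{-D}$, and the density of anchors outside
them tends to zero. So the mean of $b$ per site is $\delta t$.

\medskip\noindent{\bf Step 4: The case $t\in K$.}
Use no gates and let every $\sigma$ be empty. Take $h\equiv0$ or $h\equiv1$, with
$q_0=(-1)^h$ and $q_1=0$ on every processor. Define the messages by (T1). Step 3
gives (T2), and (T3), (T4) are clear.

At level $n$ the messages have length $O(n^2)$, and the tests take time polynomial
in $n$. The tape has length between $2^n$ and $20\cdot2^n$, and at least $8^n$
steps are available. So the ports and the computations fit if $n_0$ is large. The
two processes obtained have opposite mean charges. Their average has mean
$\delta(1,t,0,0)$.

\medskip\noindent{\bf Step 5: The case $t\in S$.}
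Let $y$ be a branch of $\sT$ with limit $t$. Choose $n_0<n_1<n_2<\cdots$ such that
$2^{n_j}\ge L_{n_{j-1}}^D$. Also let $n_j$ exceed the code length of $y|j$ and the
time needed to verify $y|j\in\sT$ and compute $t_{y|j}$.

The {\bf stage} of a site is the least $j\ge1$ for which it lies in an $n_j$-cube
$Q$. A processor has the stage of its anchor. Give the site the height
\[
h:=-2j+\kappa(Q),
\]
where $\kappa(Q)\in\{0,1\}$ is chosen below. Let the gates be the exits of the
$n_j$-cubes, $j\ge1$. Each superlevel set is a union of well separated cubes. The
height changes only across the boundaries of $n_j$-cubes, by $1$, $2$ or $3$, and
the only processor crossing the boundary of a cube is its exit. So (N4) holds.

A gate of stage $j$ outputs $\sigma=y|j$. The other processors of stage $j$ output
$y|(j-1)$. Then (T3) follows from Step 3 and $\|t-t_{y|j}\|\le2^{-j}$. Test (T2)
holds because $S\subset K$.

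It remains to satisfy (T4). Read the indices of charges modulo $2$. A stage $j$
processor in the $n_j$-cube $Q$ must have $q_j=(-1)^{\kappa(Q)}$. Its charge
$q_{j-1}$ is at our disposal, and we need $\bar q_{j-1}=0$ at $E(Q)$. For $j=1$,
set these free charges to zero.

For $j\ge2$, consider an $n_{j-1}$-cube $Q'\subset Q$. By induction, the
$n_{j-2}$-cubes in $Q'$ contribute nothing to $\bar q_{j-1}$ when $j\ge3$. So at
$E(Q')$, this total is $(-1)^{\kappa(Q')}$ times the number of stage $j-1$
processors in $Q'$. That number is at most $L_{n_{j-1}}^D$. Choose the bits
$\kappa(Q')$ one after another, always opposing the sign of the running sum. The
final sum has absolute value at most $L_{n_{j-1}}^D\le2^{n_j}$. There are at least
$2^{n_j}$ free cells along one edge of $Q$, and we use the free charges of their
processors to cancel the sum.

By the choice of the $n_j$, the bounds on lengths and running times in Step 4
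still hold, with constants independent of $y$. So we have a process in $X$. Each
charge sums to zero in every $n_j$-cube for infinitely many $j$, so both charges
have mean zero.
\end{proof}

\section{Ergodic, Mixing and Periodic Extensions}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{hide} to the pair $X,f$ of \S\ref{networks}. Take
$\delta\le\rho_0/(k+1)$ as in Theorem \ref{complete}, and put
\[
\mu_t:=\theta_{\delta(1,t,0,0)}.
\]
An extension of $\mu_t$ has a factor in $X$ of mean $\delta(1,t,0,0)$, which is
ergodic if the extension is. By Theorem \ref{sound}, $t\in K$, and $t\in S$ in the
ergodic case. In the other direction, Theorem \ref{complete} and Part 2 of Theorem
\ref{hide} show that $\mu_t$ is extendible for $t\in K$ and universal for
$t\in S$.

Now consider any section. The $t$ for which $\mu_t$ is a marginal of a locally
stationary measure on $[-n,n]^D$ form a rational polytope, computable from $n$. By
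compactness, the intersection of these polytopes is the set of extendible
parameters, as in \cite{P,CGHU}. By the mean ergodic theorem, ergodicity is an
arithmetical condition on the probabilities of cylinder sets. So the existence of
an ergodic extension is a $\Sigma^1_1$ condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Keep (N1)--(N5) and (T1), drop (T2)--(T4), and require the charges to be zero.
Allow the output to be unused exactly when the total computed as in (T1) satisfies
$\bar b=\bar m\,t'$ for some $t'\in P$ listed within $\log_2(\bar m+1)$ steps.
Define $\delta$ and $\mu_t$ as before.

A periodic extension of $\mu_t$ gives a periodic process in $X$. Its ages are
bounded, so every path ends at an unused output. By mass transport, $t$ is an
average of the finitely many ratios $\bar b/\bar m\in P$ at the ends of the paths
of seeds.

Conversely, let $t\in P$. Carry out Steps 1--3 of \S\ref{embed} up to a large level
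$n$ only, with the regular grids of cubes of sides $L_{n_0},\dots,L_n$. Leave the
outputs of the level $n$ exits unused, and take $h\equiv0$. By (\ref{cover}), an
$n$-cube has at least $2\delta L_n^D$ descendants of level $n_0$. So we can give
each $n$-cube $\bar m\ge\delta L_n^D$ seeds, with $\bar mt$ integral and $\bar m$ so
large that $t$ is listed in time. Fairness gives $\bar b=\bar mt$ at its exit.

A random translate of this periodic configuration has mean $\delta'(1,t,0,0)$ with
$\delta'\ge\delta$. Mixing with a constant configuration without processors reduces
$\delta'$ to $\delta$. By Theorem \ref{hide}, $\mu_t$ has a periodic extension.
Finite mixtures handle the convex hull of $P$.

Finally, in any section the parameters with an $n\Z^D$-periodic extension form a
rational polytope computable from $n$. The union of these polytopes is convex, so
it is the convex hull of the r.e.\ set of their vertices.
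\end{proof}

\section{Decidability Questions}\label{decide}

\begin{proof}[Proof of Corollary \ref{complexity}]
The upper bounds follow from the arguments for the converses in \S\ref{proofs}.
Weak mixing and mixing are arithmetical conditions on cylinder probabilities. So is
discrete spectrum, which says that the translates of each cylinder indicator form a
totally bounded subset of $L^2$.

Let $I$ be a $\Sigma^0_1$-complete set of positive integers, and put
$t^{(n)}:=(1/n,1/n^2)$. For Part 1, take $S=\emptyset$ and
\[
K:=\Big\{t\in[0,1]^2\ ;\ t_2-\frac{2t_1}n+\frac1{n^2}\ge\frac1{n^2(n+1)^2}
\ \text{ for all }n\in I\Big\}.
\]
At $t^{(l)}$ the left side is $(1/l-1/n)^2$. So $t^{(l)}\in K$ exactly when
$l\notin I$.

For Part 2, take $P:=\{t^{(n)}\,;\,n\in I\}$. By strict convexity of the parabola,
$t^{(l)}$ is in the convex hull of $P$ exactly when $l\in I$.

For Part 3, take $K=[0,1]$. Let $S$ consist of the points $1/(n+3)$, with $n$ in a
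$\Sigma^1_1$-complete set of natural numbers, together with a recursive copy of the
set of ill-founded trees in a Cantor subset of $[1/2,1]$. This set is $\Sigma^1_1$
and not Borel \cite{Mo}. By Theorem \ref{main}, $\mu_t$ has an extension with any
one of the four properties exactly when $t\in S$.

A sufficiently large alphabet serves for all three sections.
\end{proof}

We can also say exactly which domains give an undecidable problem.

\begin{corollary}
If $\sU\subset\Z^D$ lies on a line, extendibility of rational measures on
$\gA^\sU$ is decidable for every $\gA$. For any other finite $\sU$ and every
sufficiently large $\gA$, it is $\Pi^0_1$-complete, and mixing extendibility is
$\Sigma^1_1$-complete, even for measures of full support.
\end{corollary}

\begin{proof}
Assume $0\in\sU$, and let $\Lambda$ be the group generated by $\sU$. An extension
to $\Z^D$ restricts to an extension to $\Lambda$. An extension to $\Lambda$ gives
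one to $\Z^D$ by putting independent copies on the cosets. Both operations preserve
mixing. If $\Lambda$ has rank at least $2$, apply Corollary \ref{complexity} to
$\Lambda$.

If $\Lambda$ has rank $1$, the Markov extension \cite[\S1.1]{P} shows that $\mu$ is
extendible exactly when it is a marginal of a locally stationary measure on an
interval of $\Lambda$ containing $\sU$. This is a finite system of linear
inequalities. Rank $0$ is trivial.
\end{proof}

The large alphabet can be traded for a large domain, at the cost of full support
and mixing.

\begin{corollary}\label{binary}
Let $|\gA|\ge2$, and let $K,S,P$ be as in Theorems \ref{main} and \ref{periodic}.
Let $\sU$ be a box with all sides sufficiently large. There is a section in which
the extendible parameters form $K$, and those with an ergodic extension form $S$.
There is another in which those with a periodic extension form the convex hull of
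$P$. In particular, for large boxes these three problems are $\Pi^0_1$-,
$\Sigma^1_1$- and $\Sigma^0_1$-complete respectively, and the marginals of ergodic
processes do not form a Borel set.
\end{corollary}

\begin{proof}
Start from a section for $\sV=\{0,1\}^D$ and an alphabet $\{1,\dots,A\}$. Let $\sU$
have sides $n_i$, and put $l_i:=\lceil2n_i/3\rceil$ and
$\Lambda:=l_1\Z\times\dots\times l_D\Z$. Encode a configuration $\zeta$ by writing a
run of $\zeta(z)$ ones in direction $e_1$, starting at $(l_1z_1,\dots,l_Dz_D)$, and
zeros elsewhere. Then translate by a uniform element of $\prod_i[0,l_i)$.

For large sides, $l_i+A+2\le n_i\le2l_i-A$. By the upper bound, a translate of
$\sU$ depends only on the letters in one translate of $\sV$. So the encoding defines
a rational affine map $\mu\mapsto\tilde\mu$ between locally stationary measures, and
takes extensions to extensions.

By the lower bound, a translate of $\sU$ can contain all the runs for a translate of
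$\sV$, with their bounding zeros. In particular $\tilde\mu$ determines $\mu$. In any
extension of $\tilde\mu$, inspection of single translates of $\sU$ shows the
following. Runs exist and have length at most $A$. If a run starts at $x$, runs start
at each $x\pm l_ie_i$, and at no other point of $x+\prod_i[0,l_i)$. Hence the starting
points form a coset of $\Lambda$. Conditioning on a run starting at $0$, and decoding,
gives an extension of $\mu$.

Both directions preserve ergodicity and periodicity.
\end{proof}

\section{Conclusion}

On rational affine families, the extendible and the ergodically extendible
marginals obey no restrictions beyond convexity of the former, inclusion, and the
evident bounds on logical complexity. This holds for every generating domain and
among marginals of full support.

Some questions are not settled here. Our alphabets are very large, and we do not
know the smallest one for a given domain. For two letters, Corollary \ref{binary}
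gives neither full support nor the statements about weak mixing and mixing. Finally,
our quasiperiodic extensions are required to be ergodic, and we have not determined
the complexity of that problem without this requirement.

\end{document}
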